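\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\tsing}{TSing}
\DeclareMathOperator{\nkup}{NKup}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\newcommand{\cv}{\mathcal V}
\newcommand{\co}{\mathcal O}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\aro}{\longrightarrow}
\newcommand{\dd}{\mathrm d}
\numberwithin{equation}{section}

\title[Openness of local freeness]{Openness of local freeness for tangent
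sheaves of distributions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pereira and dos Santos proved that, in a smooth and proper family of
distributions, having a locally free tangent sheaf is an open condition as long
as the singular set has codimension at least three. We give a short proof of
their theorem, working directly over an arbitrary Noetherian base. The
hypotheses produce a module of projective dimension at most two on the special
fibre, and the Auslander--Buchsbaum formula prevents it from having an
associated point in the singular set. The proof also shows that the tangent
sheaf of the whole family is locally free near that fibre. The variant for
foliations with Kupka singularities follows, with the help of a computation
made in an appendix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

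The purpose of this note is to explain by elementary means why local freeness of
the tangent sheaf of a distribution survives small deformations when the
singular set is small.

The question goes back to Cukierman and Pereira \cite{CP}. They showed that a
foliation on $\mathbb P^n_{\mathbb C}$ whose tangent sheaf is a sum of line
bundles, and whose singularities have codimension at least three, keeps a split
tangent sheaf under deformation. Pereira and dos Santos \cite{PS} then treated
locally free tangent sheaves in arbitrary smooth and proper families, and used
the outcome to find irreducible components of spaces of foliations.

\subsection{The openness theorems}
The difficulty is that the tangent sheaf of the distribution induced on a fibre
is defined by a saturation, so it may differ from the restriction of the tangent
sheaf of the family. Here is the main result, \cite[Theorem 1]{PS}, with a
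somewhat more precise conclusion. The terminology is recalled at the end of the
Introduction.

\begin{THM}\label{T1}
Consider a smooth and proper morphism $f:X\to S$ between Noetherian schemes, a
distribution $\cv$ on $X/S$ and a point $o\in S$ such that
\begin{enumerate}[(1)]
\item $\codim(\sing(\cv)\cap X_o,X_o)\ge3$, and
\item $T_{\cv_o}$ is locally free.
\end{enumerate}
Then $o$ has an open neighbourhood $U$ such that $T_\cv$ is locally free on
$f^{-1}(U)$ and $T_\cv|_{X_s}\simeq T_{\cv_s}$ for all $s\in U$. In particular,
$T_{\cv_s}$ is locally free for all $s\in U$.
\end{THM}

The whole proof is in Section \ref{S:main}. The rest of the note derives the
variant \cite[Theorem 2]{PS}, in which Kupka singularities are allowed in
codimension two. The notions involved are defined in Appendix \ref{S:kupka}.

\begin{THM}\label{T2}
Suppose that $\cv$ is involutive and defined by an LDS twisted $q$-form, with
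$q\ge1$. Then Theorem \ref{T1} remains true if (1) is replaced by
\[
\codim(\sing(\cv)\cap X_o,X_o)\ge2\quad\text{and}\quad
\codim(\nkup(\cv)\cap X_o,X_o)\ge3.
\]
\end{THM}

\subsection{The method and earlier work}
The proof of Theorem \ref{T1} in \cite[Section 4]{PS} has three stages. The
locus in question is shown to be constructible. The case of a discrete valuation
ring is settled through local cohomology, completion and a comparison theorem
for formal functions from SGA~2. A specialisation argument then joins the two.

Two other sources are close to our subject. The first is the theory of flatness
in relative codimension three, due to Koll\'ar (\cite{K95},
\cite[Chapter 10]{K23}) and to Lee and Nakayama \cite[\S3]{LN}, who also give a
counterexample to the original formulation \cite[Theorem 12]{K95}. These
criteria allow singular fibres and more general sheaves. Our local statement,
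Theorem \ref{local}, can be deduced from them, so what we offer is its proof.
In that theory the hypothesis on codimension enters through the vanishing of a
first cohomology group on the complement of the bad set, which lets sections be
lifted along the thickenings of the fibre. The second source is a lemma of Tran,
Nguyen, Nguyen, Vo and Nguyen \cite[Lemma 2.2]{TNNVN}, which lifts freeness of a
dual module across one non-zero-divisor by $\mathrm{Ext}$ computations and
Nakayama's Lemma. In our setting this corresponds to the second of the three
stages above.

Our argument runs as follows. Locally, $T_\cv$ is the kernel of a map of free
modules; call its cokernel $C$. Hypothesis (2) gives the restriction of $C$ to
$X_o$ a free resolution of length two. A map out of this restriction is
therefore injective as soon as it is injective in codimension two, and
hypothesis (1) provides a map from $C$ to a free module with this property. It
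follows that $C$ is flat over the base, which gives the theorem. We need no
sheaf cohomology, local cohomology or completion, and no reduction to a special
kind of base.

The idea of controlling a kernel by the flatness of the cokernel is that of the
key proposition of \cite[\S3.1]{LN}. The three lemmas of Section \ref{S:tools}
are classical. The first describes the ``universal pushforward'' of the theory
of syzygies \cite{EG}, the second is a simple case of the reasoning behind the
acyclicity lemma \cite{PSz}, and the third is a textbook flatness criterion. We
prove all three.

\subsection*{Notations and conventions}
\begin{enumerate}[(1)]
\item Rings and schemes are Noetherian. The dual of a module or sheaf $M$ is
$M^\vee$, and $M$ is \emph{torsion-less} if $M\to M^{\vee\vee}$ is injective.
\item Let $f:X\to S$ be smooth, with relative tangent sheaf $T_f$. A
\emph{distribution} $\cv$ on $X/S$ is a coherent subsheaf $T_\cv\subset T_f$
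which is strongly saturated, meaning that $Q_\cv=T_f/T_\cv$ is torsion-less.
\item The closed sets where $Q_\cv$ and $T_\cv$ are not free are denoted by
$\sing(\cv)$ and $\tsing(\cv)$ respectively. The first contains the second.
\item The pull-back $\cv_s$ to a fibre $X_s$ has as tangent sheaf the kernel of
$T_f|_{X_s}\to(Q_\cv|_{X_s})^{\vee\vee}$. Since $X_s$ is regular, $T_{\cv_s}$ is
the inverse image of the torsion subsheaf of $Q_\cv|_{X_s}$.
\end{enumerate}

\section{Local freeness of the tangent sheaf in a family}\label{S:main}

\subsection{Three lemmas from Commutative Algebra}\label{S:tools}

\begin{lemma}\label{push}
Let $M$ be a finite module over a ring $A$, and let $\iota_M:M\to A^m$ be a map
whose components generate $M^\vee$. If $M$ is torsion-less, then $\iota_M$ is
injective. If $M_\gp$ is free for a prime $\gp$, then $(\iota_M)_\gp$ is split
injective.
\end{lemma}
\begin{proof}
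The kernel of $\iota_M$ is that of $M\to M^{\vee\vee}$. If $M_\gp$ is free, the
surjection $A_\gp^m\to M_\gp^\vee$ splits, and $(\iota_M)_\gp$ is its transpose.
\end{proof}

Recall the Auslander--Buchsbaum formula \cite[Theorem 19.1]{Mat}: a non-zero
finite module $M$ of finite projective dimension over a local ring $B$ satisfies
$\pd M+\depth M=\depth B$.

\begin{lemma}\label{AB}
Let $B$ be a regular local ring and $u:M\to N$ a map of finite $B$-modules, with
$\pd M\le d$. If $u$ is injective at every prime of height at most $d$, then $u$
is injective.
\end{lemma}
\begin{proof}
Otherwise $\Ker u$ has an associated prime $\gp$. Then $\depth M_\gp=0$, so that
$\mathrm{ht}\,\gp=\depth B_\gp=\pd M_\gp\le d$. But $u_\gp$ is not injective.
\end{proof}

In what follows, $(R,\gm,k)$ is a local ring and a bar denotes the functor
$-\otimes_Rk$.

\begin{lemma}[{\cite[Theorem 22.5]{Mat}}]\label{flat}
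Let $R\to A$ be a local homomorphism of local rings and $u:M\to N$ a map of
finite $A$-modules, with $N$ flat over $R$. If $\ov u$ is injective, then $u$ is
injective and $\Coker u$ is flat over $R$.
\end{lemma}
\begin{proof}
For $j\ge0$, consider
\[
\frac{\gm^j}{\gm^{j+1}}\otimes_k\ov M\aro\frac{\gm^jM}{\gm^{j+1}M}\aro
\frac{\gm^jN}{\gm^{j+1}N}=\frac{\gm^j}{\gm^{j+1}}\otimes_k\ov N.
\]
The first arrow is surjective and the composition is injective, so the second
arrow is injective. Hence $\Ker u\subset\bigcap_j\gm^jM$, which is zero by
Krull's intersection theorem. For any proper ideal $I\subset R$, the same
argument over $R/I$ shows that $u\otimes_RR/I$ is injective. Thus
$\mathrm{Tor}_1^R(\Coker u,R/I)=0$ for all $I$.
\end{proof}

\subsection{The local case}\label{S:local}
Let $f:X\to S$ be smooth and let $\cv$ be a distribution on $X/S$. Given
$s\in S$ and $x\in X_s$, put $R=\co_{S,s}$ and $A=\co_{X,x}$. Then $A$ is flat
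over $R$, and $\ov A=\co_{X_s,x}$ is a regular local ring. Write
\begin{equation}\label{FEQ}
0\aro F\aro E\aro Q\aro0
\end{equation}
for the stalk at $x$ of $0\to T_\cv\to T_f\to Q_\cv\to0$, so that $E$ is finite
free and $Q$ is torsion-less. The stalk of $T_{\cv_s}$ is
\[
G=\Ker\left(\ov E\aro\ov Q/\text{torsion}\right).
\]
We regard primes of $\ov A$ as primes of $A$, but \emph{their heights are always
measured in $\ov A$}.

\begin{thm}\label{local}
Let \eqref{FEQ} be any exact sequence of $A$-modules with $E$ finite free and
$Q$ torsion-less, and define $G$ as above. Suppose that
\begin{enumerate}[(i)]
\item $Q_\gp$ is free over $A_\gp$ for each prime $\gp$ of $\ov A$ of height at
most two, and
\item $G$ is free over $\ov A$.
\end{enumerate}
Then $F$ is free over $A$.
\end{thm}

\begin{proof}
Choose $\iota_Q:Q\to A^m$ as in Lemma \ref{push}, and let $C$ be its cokernel:
\begin{equation}\label{QAC}
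0\aro Q\stackrel{\iota_Q}\aro A^m\aro C\aro0.
\end{equation}
Choose likewise $\iota_C:C\to A^n$. At a prime $\gp$ as in (i), the map
$\iota_Q$ is split injective. Hence $C_\gp$ is free, and $\iota_C$ is split
injective at $\gp$ as well. Consequently $\ov{\iota_Q}$ and $\ov{\iota_C}$ are
injective at all primes of height at most two.

In particular $\ov{\iota_Q}$ is generically injective. As its target is free,
its kernel is exactly the torsion of $\ov Q$. So the sequence
\[
0\aro G\aro\ov E\aro\ov A^{\,m}\aro\ov C\aro0
\]
is exact, and (ii) gives $\pd_{\ov A}\ov C\le2$. By Lemma \ref{AB},
$\ov{\iota_C}$ is injective.

By Lemma \ref{flat}, $\iota_C$ is injective with $R$-flat cokernel. The kernel
of a surjection of flat modules is flat, so $C$ is $R$-flat, and then so is $Q$.
Therefore \eqref{QAC} and \eqref{FEQ} remain exact modulo $\gm$, which
identifies $\ov F$ with $\Ker(\ov E\to\ov A^{\,m})=G$. Lift a basis of $G$ to a
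map $A^r\to F\subset E$. It is onto $F$ by Nakayama's Lemma, and it is injective
by Lemma \ref{flat}.
\end{proof}

\subsection{The global case}
It remains to pass to the neighbouring fibres. We use Chevalley's theorem
\cite[13.1.5]{EGA}: for a proper morphism $Z\to S$, the function
$s\mapsto\dim Z_s$ is upper semi-continuous.

\begin{lemma}\label{nearby}
Let $f$ be smooth and proper. Suppose that $T_\cv$ is free at each point of
$X_o$ and that $\codim(\sing(\cv)\cap X_o,X_o)\ge2$. Then the conclusion of
Theorem \ref{T1} holds.
\end{lemma}
\begin{proof}
Treating the connected components of $X$ separately, we may assume that $f$ has
constant relative dimension. The closed set $f(\tsing(\cv))$ misses $o$. By this
and Chevalley's theorem, we may shrink $S$ so that $T_\cv$ is locally free and
$\codim(\sing(\cv)\cap X_s,X_s)\ge2$ for all $s$.

Take any $s$ and $x\in X_s$, with the notation of Section \ref{S:local}. The
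maps $\ov F\to\ov E$ and $\ov{\iota_Q}$ are split injective at the primes of
height at most one, because $Q$ is free there. Since $\ov F$ is free, the first
map is injective, whence $\pd\ov Q\le1$. By Lemma \ref{AB} the second is
injective too. So $\ov Q$ is torsion-free and $\ov F=G$. That is, the natural
map $T_\cv|_{X_s}\to T_{\cv_s}$ is an isomorphism at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
At each $x\in X_o$, hypotheses (1) and (2) give conditions (i) and (ii) of
Theorem \ref{local}. Hence $T_{\cv,x}$ is free, and Lemma \ref{nearby} applies.
\end{proof}

\begin{ex}
The role of the codimension can be seen in \cite[Example 4.9]{PS}. There $R$ is
a discrete valuation ring with uniformizer $t$, and $\cv$ is the kernel of
$y\,\dd x+x\,\dd y+t\,\dd z$ on $\mathbb A^3_R$. At the origin of the special
fibre, $G$ is free, $Q$ is the ideal $(x,y,t)$, and we may take $C=A/(x,y,t)$.
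The module $\ov C=\ov A/(x,y)$ still has projective dimension two, but its
associated prime now lies in $\sing(\cv)$. Here $\iota_C=0$, and $F$ is not free
because $\pd_AC=3$.
\end{ex}

\section{Singularities in codimension two}

As in \cite{PS}, it is enough for the \emph{tangent} singularities to have
codimension three. We obtain this by applying Theorem \ref{local} to another
embedding of $F$.

\begin{prop}\label{tsing}
Theorem \ref{T1} remains true if (1) is replaced by
\[
\codim(\sing(\cv)\cap X_o,X_o)\ge2\quad\text{and}\quad
\codim(\tsing(\cv)\cap X_o,X_o)\ge3.
\]
\end{prop}
\begin{proof}
Fix $x\in X_o$ and keep the notation of Section \ref{S:local}. By Lemma
\ref{nearby}, it suffices to show that $F$ is free. Let
$j:F\to E'=E\oplus A^l$ have as components the inclusion and $\iota_F$. Put
\[
F'=\Ker\left(E'\to(E'/jF)^{\vee\vee}\right),\qquad Q'=E'/F',
\]
and define $G'\subset\ov{E'}$ as we defined $G$. The module $Q'$ is
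torsion-less, being contained in a dual. As $Q$ is torsion-less, the projection
$\pi:E'\to E$ sends $F'$ into $F$. Since $\pi j$ is the identity on $F$, the
module $F$ is a direct summand of $F'$. So we only need to check (i) and (ii) of
Theorem \ref{local} for $F'\subset E'$.

Let $\gp$ be a prime of $\ov A$ of height at most two. Then $F_\gp$ is free, so
$j_\gp$ is split injective. Hence $F'_\gp=jF_\gp$ and $Q'_\gp$ is free, which is
(i).

If $\gp$ has height at most one, then $Q_\gp$ is free as well. Thus
$G'_\gp=\ov{F'}_\gp$ and $G_\gp=\ov F_\gp$, and $\ov\pi:G'\to G$ is an
isomorphism at $\gp$. Both $G'$ and $G$ are saturated submodules of free modules
over the normal domain $\ov A$, so each is the intersection of its localisations
at these primes. Therefore $G'\simeq G$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{kupka} below, $\tsing(\cv)\cap X_o$ is contained in
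$\nkup(\cv)$. Now apply Proposition \ref{tsing}.
\end{proof}

\appendix
\section{Kupka singularities over a Noetherian base}\label{S:kupka}

Let $f:X\to S$ be smooth, $L$ a line bundle on $X$, and
$\omega\in\Gamma(X,\Omega_f^q\otimes L)$. We work locally and trivialise $L$.
The form $\omega$ is \emph{LDS} if, at each point where it does not vanish, its
germ is $\theta_1\wedge\dots\wedge\theta_q$, with the $\theta_i$ part of a basis
of $\Omega^1_f$. It defines the distribution
$T_\cv=\{w:\boldsymbol i_w\omega=0\}$, and it vanishes at every point of
$\sing(\cv)$. A point $x\in\sing(\cv)$ is a \emph{Kupka point} if
$\dd\omega(x)\ne0$. The other points of $\sing(\cv)$ form the set $\nkup(\cv)$.

That the tangent sheaf of a foliation is free at a Kupka point follows from
\cite{Ku,Me} on complex manifolds, and is proved in \cite[Appendix B]{PS} for
locally factorial $X$. Like these authors, we split off the kernel of
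$\dd\omega$. Lemma \ref{flat} then takes the place of factoriality.

\begin{prop}\label{kupka}
Suppose that $\omega$ is LDS, that $T_\cv$ is closed under the Lie bracket, and
that $\codim(\sing(\cv)\cap X_o,X_o)\ge2$. Then $T_\cv$ is free at every Kupka
point $x\in X_o$.
\end{prop}

\begin{proof}
We keep the notation of Section \ref{S:local}. Applying Lemma \ref{flat} to
multiplication maps gives the following.
\begin{itemize}
\item[$(*)$] Let $R\to B$ be a flat local homomorphism with $\ov B$ a domain.
Each $b\in B\setminus\gm B$ is a non-zero-divisor, and $B/bB$ is $R$-flat. In
particular, $B\to B_{\gm B}$ is injective.
\end{itemize}

\emph{Step 1: a normal form.} Since $\dd\omega(x)\neq0$, we have $\ov\omega\ne0$.
So over the ring $A'=A_{\gm A}$, which contains $A$ by $(*)$, we can write
$\omega=\theta_1\wedge\dots\wedge\theta_q$ with the $\theta_i$ part of a basis.
By involutivity each $\dd\theta_i$ vanishes on $\bigcap_j\Ker\theta_j$, so it
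lies in the ideal generated by the $\theta_j$. Hence
$\dd\omega=\theta_0\wedge\theta_1\wedge\dots\wedge\theta_q$ for some $1$-form
$\theta_0$ over $A'$.

Choose $e_0,\dots,e_q\in E$ with $\dd\omega(e_0,\dots,e_q)=1$, and define
$\varphi_i\in E^\vee$ by
\[
\varphi_i(w)=\dd\omega(e_0,\dots,e_{i-1},w,e_{i+1},\dots,e_q).
\]
Then $\varphi_i(e_j)=\delta_{ij}$, so $E=W\oplus\bigoplus_iAe_i$, where
$W=\bigcap_i\Ker\varphi_i$ is free. Over $A'$, the $\varphi_i$ are linear
combinations of $\theta_0,\dots,\theta_q$, and the matrix of coefficients is
invertible because $\varphi_i(e_j)=\delta_{ij}$. Thus $\omega$ involves only the
$\varphi_i$. This holds over $A'$, hence over $A$, and we can write
\[
\omega=\boldsymbol i_v(\varphi_0\wedge\dots\wedge\varphi_q),\qquad
v=a_0e_0+\dots+a_qe_q,\qquad a_i\in A.
\]
Identifying $\bigoplus_iAe_i$ with $A^{q+1}$, we obtain $F=W\oplus N$, where
\[
N=\{b\in A^{q+1}\,:\,a_ib_j=a_jb_i\ \text{for all } i,j\}.
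\]

\emph{Step 2: $N$ is free.} Let $\gn$ be the maximal ideal of $\ov A$. All the
$\ov{a_i}$ lie in $\gn$ because $\omega(x)=0$. They do not all lie in $\gn^2$,
because $\dd\omega(x)\ne0$; say $\ov{a_0}\notin\gn^2$. By $(*)$, $a_0$ is a
non-zero-divisor and $B=A/a_0A$ is $R$-flat. The local ring $\ov B$ is regular,
so $(*)$ applies to $B$, and $\gp=\gm A+a_0A$ is a prime of height one in
$\ov A$.

Suppose first that some $a_j$ is not in $\gp$. It is then a non-zero-divisor on
$B$. For $b\in N$, the relation $a_jb_0=a_0b_j$ gives $b_0=ca_0$ with $c\in A$,
and the relations $a_0b_i=a_ib_0$ give $b=cv$. So $N=Av$ is free.

Suppose now that all the $a_j$ are in $\gp$. As $\gp\notin\sing(\cv)$, the
module $N_\gp$ is a direct summand of $A_\gp^{q+1}$. It contains $v\ne0$, so it
contains a vector $b$ with an invertible coordinate $b_j$. In the equation
$a_0b_j=a_jb_0$, the left side reduces to a uniformizer of $\ov A_\gp$, while
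$a_j\in\gp$. Hence $b_0$ is a unit, and $a_i=a_0b_i/b_0\in a_0A_\gp$ for all
$i$. Since $B\to B_{\gm B}=A_\gp/a_0A_\gp$ is injective, we get $v=a_0v'$ with
$v'\in A^{q+1}$ and $v'_0=1$. So $N=Av'$ is free.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CP} F. Cukierman and J. V. Pereira, \emph{Stability of holomorphic
foliations with split tangent sheaf}, Amer. J. Math. \textbf{130} (2008),
413--439.

\bibitem{EG} E. G. Evans and P. Griffith, \emph{Syzygies}, London Math. Soc.
Lecture Note Ser. 106, Cambridge University Press, 1985.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique
IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966), 5--255.

\bibitem{K95} J. Koll\'ar, \emph{Flatness criteria}, J. Algebra \textbf{175}
(1995), 715--727.

\bibitem{K23} J. Koll\'ar, \emph{Families of varieties of general type},
Cambridge University Press, 2023.

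\bibitem{Ku} I. Kupka, \emph{The singularities of integrable structurally stable
Pfaffian forms}, Proc. Nat. Acad. Sci. U.S.A. \textbf{52} (1964), 1431--1432.

\bibitem{LN} Y. Lee and N. Nakayama, \emph{Grothendieck duality and
$\mathbb Q$-Gorenstein morphisms}, Publ. Res. Inst. Math. Sci. \textbf{54}
(2018), 517--648; arXiv:1612.01690.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv.
Math. 8, Cambridge University Press, 1986.

\bibitem{Me} A. S. de Medeiros, \emph{Singular foliations and differential
$p$-forms}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{9} (2000), 451--466.

\bibitem{PS} J. V. Pereira and J. P. dos Santos, \emph{Distributions with
locally free tangent sheaf}, arXiv:2408.10057 (2024).

\bibitem{PSz} C. Peskine and L. Szpiro, \emph{Dimension projective finie et
cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem{TNNVN} V.-H. Tran, D. V. Nguyen, Q. X. Nguyen, T. N. Vo and
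T. M. Nguyen, \emph{The Noetherian case of Bayart's power-series question},
arXiv:2608.12642 (2026).

\end{thebibliography}
\end{document}
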